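\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\mathfrak{Res}}
\newcommand{\DK}{\mathcal{D}_{\mathfrak{Kosz}}}
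\newcommand{\DR}{\mathcal{D}_{\mathfrak{Res}}}
\newcommand{\lt}[1]{\lfloor #1\rfloor_p}

\begin{document}

\title[Koszul modules and resonance loci]{Koszul modules and resonance loci in arbitrary rank and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the exact degree from which all Koszul modules with vanishing resonance are zero. We do this for subspaces $K\subseteq \bw^r V$ of an arbitrary exterior power. We then extend the equality between the Koszul and the resonance divisor to all codimensions and to all degrees in the vanishing range, and for $r=2$ we find its exact form over the integers. We also give the class of the resonance locus of a morphism $\bw^r\E\to\F$ in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

Koszul modules, defined by Papadima and Suciu \cite{PS}, detect by linear algebra whether a linear space meets a Grassmannian. We begin with the definitions. Let $V$ be a vector space of dimension $n\geq 4$ over an algebraically closed field $\kk$ of characteristic $p\geq 0$, and let $K\subseteq \bw^2V$ be a subspace. The degree $q$ component $W_q(V,K)$ of the \emph{Koszul module} is the middle homology of
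\[
K\otimes \Sym^qV\longrightarrow V\otimes \Sym^{q+1}V\longrightarrow \Sym^{q+2}V.
\]
One says that $K$ has \emph{vanishing resonance} if $K^{\perp}\subseteq\bw^2V^\vee$ contains no non-zero decomposable vector. This forces $\dim K\geq 2n-3$.

The paper \cite{AFRW} of Aprodu, Farkas, Raicu and Weyman, written over $\mathbb C$, starts from the equivalence
\begin{equation}\label{eq:old-van}
K \mbox{ has vanishing resonance}\Longleftrightarrow W_q(V,K)=0 \mbox{ for } q\geq n-3,
\end{equation}
proved in \cite{AFPRW2}. It refines this equivalence in \cite[Theorem 3.4]{AFRW} to an equality of divisors
\begin{equation}\label{eq:old-div}
\DK=(n-2)\cdot\DR
\end{equation}
on $\Gr_{2n-3}(\bw^2V)$. Here $\DK$ is the determinantal locus where $W_{n-3}(V,K)\neq 0$, and $\DR$ is the reduced locus where the resonance is non-zero. The class of the resonance divisor of a morphism $\bw^2\E\to\F$, with $\E$ and $\F$ of ranks $n$ and $2n-3$, is deduced from (\ref{eq:old-div}) in \cite[Theorem 1.1]{AFRW}. Our aim is to remove from these statements the restrictions on the characteristic, on the ranks and on the exterior power.

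The equivalence (\ref{eq:old-van}) holds when $p\geq n-2$, see \cite{AFPRW1}. For smaller $p$ the best result we know of is due to Raicu and VandeBogert \cite{RV}, see also \cite[Remark 2.4]{Fa}. They prove that vanishing resonance implies $W_{2n-7}(V,K)=0$. If moreover $\dim K=2n-3$, they show that $W_{2n-8}(V,K)\neq 0$ precisely when $n-3$ is a power of $p$.

We find the exact answer for all $n$ and $p$. For an integer $y\geq 1$, let $\lt{y}$ be the leading term of its expansion in base $p$. Thus $\lt y=ap^e$ when $ap^e\leq y<(a+1)p^e$ and $1\leq a<p$. For $p=0$ we put $\lt y=y$.

\begin{thm}\label{thm:two}
Let $K\subseteq\bw^2V$ have vanishing resonance. Then $W_q(V,K)=0$ whenever $\lt{q+1}\geq n-2$. If $\dim K=2n-3$, then
\[
W_q(V,K)=0\Longleftrightarrow \lt{q+1}\geq n-2.
\]
\end{thm}

For instance, if $p=3$ and $n=20$, the module vanishes from degree $17$ on, whereas $2n-7=33$.

\vskip 4pt
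\noindent{\bf Higher exterior powers.}
Theorem \ref{thm:two} is the first case of a result on all Grassmannians. Write $n=r+s$ with $r,s\geq 2$ and let $K\subseteq \bw^rV$. We again say that $K$ has vanishing resonance if $K^\perp$ contains no non-zero decomposable vector. For a partition $\lambda$ with at most $r$ parts, we use the multiplication of Schur modules to define
\[
W_\lambda(V,K):=\Coker\bigl\{K\otimes \Sc_\lambda V\longrightarrow \Sc_{\lambda+(1^r)}V\bigr\}.
\]
Put $\rho:=(r-1,\ldots,1,0)$ and $W_q(V,K):=W_{q\rho}(V,K)$. For $r=2$ this is the usual Koszul module, because $\Sc_{(q+1,1)}V=\Ker\{V\otimes\Sym^{q+1}V\to\Sym^{q+2}V\}$. We set $\tau_r(y):=y$ if $p=0$. If $p>0$ and $\lt y=ap^e$, we set
\[
\tau_r(y):=\begin{cases} ap^e & \mbox{if } (r-1)a\leq p,\\[2pt] p^{e+1}/\lceil p/a\rceil & \mbox{if } (r-1)a>p.\end{cases}
\]

\begin{thm}\label{thm:van}
One has $W_q(V,K)=0$ for every $K\subseteq\bw^rV$ with vanishing resonance if and only if $\tau_r(q+1)\geq s$. Furthermore, if $\lt{q+1}<s$, then $W_q(V,K)\neq 0$ for every $K$ of dimension $rs+1$.
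\end{thm}

In characteristic zero we also treat all partitions $\lambda$, see Corollary \ref{cor:zero}.

\vskip 4pt
\noindent{\bf The Koszul cycle and the Chow form.}
Fix $m$ with $rs<m<\binom nr$ and let $\GG:=\Gr_m(\bw^rV)$. The subspaces with non-zero resonance form an irreducible subvariety $\mathcal Z_{\Res}\subseteq\GG$ of codimension $m-rs$. The spaces $W_q(V,K)$ are the fibres of a sheaf $\W_q$ on $\GG$, defined by the same presentation.

When $m=rs+1$ we write $\DR$ for $\mathcal Z_{\Res}$. In this case the presentation of $\W_{s-1}$ is a square matrix, and $\DK$ denotes the zero scheme of its determinant. The condition $\tau_r(s)\geq s$ amounts to
\begin{equation}\label{eq:star}
p=0,\quad\mbox{or}\quad s=ap^e \mbox{ with } a=1 \mbox{ or } (r-1)a\leq p.
\end{equation}

\begin{thm}\label{thm:cycle}
If $\tau_r(q+1)\geq s$, then $\W_q$ has support $\mathcal Z_{\Res}$ and its cycle is $(q+1)^{\binom r2}\cdot\mathcal Z_{\Res}$. For $m=rs+1$ one has
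\[
\DK=s^{\binom r2}\cdot\DR
\]
when (\ref{eq:star}) holds, and $\DK=\GG$ otherwise.
\end{thm}

Both sides of (\ref{eq:old-div}) make sense over $\ZZ$. There the equality acquires a correction term, which we compute.

\begin{thm}\label{thm:int}
On the scheme $\Gr_{2n-3}(\bw^2\ZZ^n)$ one has $\DK=(n-2)\cdot\DR+\operatorname{div}(c_n)$, where
\[
c_n=\prod_{\substack{i+j=n-2\\ i>j\geq 1}}\Bigl(\frac ij\Bigr)^{\frac{i-j}{n-1}\binom{2i}{i-1}\binom{2j}{j-1}}.
\]
\end{thm}

Thus, up to sign, the Koszul determinant is $c_n$ times the $(n-2)$nd power of the primitive Chow form of the Grassmannian of lines. The first values are $c_4=1$, $c_5=2$, $c_6=3^6$, $c_7=2^{46}3^{10}$ and $c_8=2^{64}5^{120}$.

\vskip 4pt
\noindent{\bf Alternating degeneracy loci.}
Let $\phi\colon\bw^r\E\to\F$ be a morphism of vector bundles on a variety $X$, where $\operatorname{rk}\E=n$ and $\operatorname{rk}\F=m=rs+d$ with $d\geq 1$. Let $\Res(\phi)$ be the locus of points at which the kernel of $\phi$ contains a non-zero decomposable vector. Pulling back the reduced universal locus gives a class $[\Res(\phi)]$ of codimension $d$. It is a well-defined cycle when $\Res(\phi)$ has codimension $d$. The Koszul sheaf of $\phi$ is
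\[
\W(\phi):=\Coker\bigl\{\F^\vee\otimes\Sc_{(s-1)\rho}(\E^\vee)\longrightarrow \Sc_{(s-1)\rho+(1^r)}(\E^\vee)\bigr\}.
\]
We write $f^\lambda$ for the number of standard tableaux of shape $\lambda$, and $\mathsf s_\mu(\E)$ for the Schur polynomial in the Chern roots of $\E$.

\begin{thm}\label{thm:class}
In every characteristic one has
\[
[\Res(\phi)]=\sum_{\mu}(-1)^{|\mu|}f^{\mu+(s^r)}\,\mathsf s_\mu(\E)\,c_{d-|\mu|}(\F)\cap[X],
\]
where $\mu$ runs over the partitions with at most $r$ parts. Suppose moreover that (\ref{eq:star}) holds, that $X$ is Cohen--Macaulay and that $\Res(\phi)$ has codimension $d$. Then $\W(\phi)$ is a Cohen--Macaulay sheaf with cycle $s^{\binom r2}\cdot[\Res(\phi)]$.
\end{thm}

For $r=2$ and $d=1$ the coefficients are $f^{(s,s)}=\frac{(2n-4)!}{(n-2)!(n-1)!}$ and $f^{(s+1,s)}=\frac{4n-6}{n}f^{(s,s)}$, which gives back the formula of \cite[Theorem 1.1]{AFRW}.

\vskip 4pt

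The use of a Koszul complex on the Grassmannian is taken from \cite{AFPRW1}, \cite{AFPRW2}. The link between Chow forms and Ulrich bundles is due to Eisenbud and Schreyer \cite{ES}. In characteristic zero, the divisorial case of Theorem \ref{thm:cycle} also follows from their work and the homogeneous Ulrich bundles of Costa and Mir\'o-Roig \cite{CMR}. For $r=2$ and $p=0$, the factor $q+1$ appears fibrewise in \cite[Theorem 1.4]{AFRS}. The class formula in Theorem \ref{thm:class} is a short consequence of a push-forward formula from \cite{JLP}.

Our main steps are Propositions \ref{prop:reg} and \ref{prop:nonvan}. They reduce vanishing and non-vanishing to statements about $\GL_r$-modules, and the resulting bounds match. We do not determine the dimensions of the non-zero spaces $W_q(V,K)$ in positive characteristic, nor the analogue of $c_n$ for $r\geq 3$.

\section{Koszul modules and homogeneous bundles}

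We put $N:=rs$ and $\sigma:=(r-1)(s-1)=N-n+1$. Let $Y$ be the $N$-dimensional Grassmannian of rank $r$ quotients of $V$, with tautological quotient $Q$ and $\OO(1)=\det Q$. It is arithmetically Gorenstein, with $\omega_Y=\OO(-n)$. A subspace $K\subseteq\bw^rV=H^0(Y,\OO(1))$ has vanishing resonance exactly when it is base point free. This is the case for a general $K$ of dimension $N+1$.

\subsection{Schur modules}
For a non-increasing sequence $\nu\in\ZZ^r$, let $\Sc_\nu=H^0(\GL_r/B,\OO(\nu))$ be the Schur module of $\GL_r$ with highest weight $\nu$, so that $\Sc_{(q,0,\ldots,0)}=\Sym^q\kk^r$. Let $\Fl$ be the variety of flags of quotients $V\to Q=Q_r\to\cdots\to Q_1$. By Kempf vanishing \cite[II.4.5]{Ja}, the bundle $\Sc_\nu Q$ is the derived push-forward to $Y$ of the line bundle $\OO(\nu)$ on $\Fl$. This line bundle has degree $\nu_r$ on the fibres $\PP^s$ of the map forgetting $Q_r$. Using Kempf vanishing once more when $\nu_r\geq0$, we get
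\begin{equation}\label{eq:kempf}
H^{i}(Y,\Sc_\nu Q)=0 \ \mbox{ for } i>0,\ \nu_r\geq -s,\qquad
H^0(Y,\Sc_\nu Q)=\begin{cases}\Sc_\nu V&\mbox{if }\nu_r\geq 0,\\ 0&\mbox{if }\nu_r<0.\end{cases}
\end{equation}
These statements hold over any base ring.

For a partition $\lambda$, the space $\Sc_\lambda V$ has a basis indexed by semistandard tableaux, each basis element being the product of the columns of its tableau. In particular the multiplication maps $\Sc_\lambda V\otimes\Sc_\nu V\to\Sc_{\lambda+\nu}V$ are onto. Therefore, for every partition $\nu$ with at most $r$ parts,
\begin{equation}\label{eq:mono}
W_\lambda(V,K)=0\Longrightarrow W_{\lambda+\nu}(V,K)=0.
\end{equation}

\begin{lem}\label{lem:point}
Let $K_y\subseteq\bw^rV$ be the space of sections vanishing at $y\in Y$. Then $K_y\cdot\Sc_\lambda V$ is the kernel of the evaluation map $\Sc_{\lambda+(1^r)}V\to \Sc_\lambda Q(1)|_y$, and this map is onto. In particular, $W_\lambda(V,K)\neq 0$ whenever $K$ has non-zero resonance.
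\end{lem}

\begin{proof}
Choose a basis $v_1,\ldots,v_n$ of $V$ such that $v_1,\ldots,v_s$ map to zero in $Q|_y$. Consider a semistandard tableau of shape $\lambda+(1^r)$. Its first column lies in $K_y$ unless it is $(s+1,\ldots,n)$, and in that case all entries of the tableau exceed $s$. The tableaux of the second kind map to a basis of the fibre.
\end{proof}

The same proof works for points of $Y$ over any extension of $\kk$. The next lemma allows us to lower $r$ while keeping $s$ fixed.

\begin{lem}\label{lem:lower}
Let $r\geq3$, let $V'\subseteq V$ be a hyperplane and let $K'\subseteq\bw^{r-1}V'$ have vanishing resonance. There is a subspace $K\subseteq\bw^rV$ with vanishing resonance such that $W_\lambda(V,K)$ surjects onto $W_{(\lambda_2,\ldots,\lambda_r)}(V',K')$ for every $\lambda$.
\end{lem}

\begin{proof}
Write $V'=\Ker\xi$ and let $K$ be the preimage of $K'$ under contraction with $\xi$. Then $K^\perp=\xi\wedge K'^\perp$. If $\xi\wedge\omega\neq0$ is decomposable, then $\omega$ is decomposable modulo $\xi$. Hence $K$ has vanishing resonance.

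Restricting sections to the flags with $Q_1=V/V'$ gives maps $\Sc_\lambda V\to\Sc_{(\lambda_2,\ldots,\lambda_r)}V'$. They are compatible with products and agree with contraction on exterior powers. They are therefore onto, and they induce the required surjections.
\end{proof}

\subsection{Modular representations}
We use the following facts for $p>0$. Here $P$ is a power of $p$, and $M^{(P)}$ is the corresponding Frobenius twist of a module $M$.

\begin{itemize}
\item[(R1)] (Linkage, \cite[II.6.13]{Ja}.) If $\kappa$ is the highest weight of a composition factor of $\Sc_\nu$, then $\kappa\leq\nu$ in the dominance order, and $\kappa+\rho$ is congruent modulo $p$ to a permutation of $\nu+\rho$.
\item[(R2)] (\cite[II.3.17--3.19]{Ja}.) One has $\Sc_{(P-1)\rho+P\nu}\cong\Sc_{(P-1)\rho}\otimes\Sc_\nu^{(P)}$, and this module is simple if $\Sc_\nu$ is simple.
\item[(R3)] (\cite[II.2.11, II.5.21]{Ja}.) If $\Sc_\nu$ is simple, then so is the $\GL_t$-module $\Sc_{(\nu_1,\ldots,\nu_t)}$ for each $t\leq r$.
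\item[(R4)] (Carter--Payne \cite{CP}.) Let $\lambda$ and $\nu=\lambda-(b,0,\ldots,0,-b)$ be partitions, where $0<b<p$ and $p$ divides $\lambda_1-\lambda_r+r-1-b$. Then there is a non-zero homomorphism $\Sc_\lambda\to\Sc_\nu$.
\end{itemize}

For $p=0$ every $\Sc_\nu$ is simple. In any characteristic, if $\Sc_\nu$ is simple then $\Sc_\nu^\vee\cong\Sc_{(-\nu_r,\ldots,-\nu_1)}$.

\section{The vanishing degree of a Koszul module}

\subsection{Vanishing}
For $F=\Sc_\lambda Q$ we consider the twisted Koszul complex
\begin{equation}\label{eq:koszul}
\cdots\longrightarrow\bw^3K\otimes F(-2)\longrightarrow\bw^2K\otimes F(-1)\longrightarrow K\otimes F\longrightarrow F(1)\longrightarrow0.
\end{equation}
It is exact when $K$ has vanishing resonance. In that case $W_\lambda(V,K)=0$ as soon as $H^i(Y,F(-i))=0$ for all $i>0$. Bott's theorem is not available in positive characteristic, but the part of it needed here survives for simple Schur modules.

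\begin{prop}\label{prop:reg}
Let $\mu$ be a partition containing $(s-1)\rho$ such that $\Sc_\mu$ is a simple $\GL_r$-module. Then $H^i(Y,\Sc_\mu Q(-i))=0$ for all $i>0$.
\end{prop}

\begin{proof}
We may assume that $js<i\leq(j+1)s$ with $0\leq j<r$. Put $t:=r-j$. Since $\Sc_\mu$ is simple, the group in question is Serre dual to $H^{N-i}(Y,\Sc_\nu Q)$, where
\[
\nu=(i-n-\mu_r,\ldots,i-n-\mu_1).
\]
As $N-i<ts$, it is enough to show that $\Sc_\nu Q$ has no cohomology in degrees less than $ts$.

Let $Y'$ be the variety of flags $V\to Q\to Q_j$ and put $Q':=\Ker(Q\to Q_j)$. Pushing $\OO(\nu)$ forward from $\Fl$ to $Y'$, we see that $\Sc_\nu Q$ has the same cohomology as
\[
\Sc_{(\nu_1,\ldots,\nu_j)}Q_j\otimes\Sc_{(\nu_{j+1},\ldots,\nu_r)}Q'.
\]
We now use the projection from $Y'$ which forgets $Q$. Its fibres are Grassmannians of rank $t$ quotients of a space of dimension $s+t$. They have dimension $ts$ and tautological quotient $Q'$. The first factor above is trivial on a fibre. By (R3), the second one is
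\[
\bigl(\Sc_{(\mu_1,\ldots,\mu_t)}Q'\bigr)^\vee\otimes(\det Q')^{i-n},
\]
whose Serre dual on the fibre is $\Sc_{(\mu_1,\ldots,\mu_t)}Q'\otimes(\det Q')^{j-i}$. The weight of this last bundle has final entry
\[
\mu_t+j-i\geq j(s-1)+j-(j+1)s=-s,
\]
so it has no higher cohomology by (\ref{eq:kempf}). Hence the cohomology of our bundle along the fibres is concentrated in degree $ts$, and the Leray spectral sequence finishes the proof.
\end{proof}

The module $\Sc_{q\rho}$ is usually not simple. In view of (\ref{eq:mono}), we look for a simple Schur module with a smaller highest weight.

\begin{lem}\label{lem:mu}
If $\tau_r(q+1)\geq s$, there is a partition $\mu$ containing $(s-1)\rho$ such that $\Sc_\mu$ is simple and $q\rho-\mu$ is a partition.
\end{lem}

\begin{proof}
For $p=0$ take $\mu=q\rho$. Let $p>0$, write $\lt{q+1}=aP$ with $P=p^e$ and $1\leq a<p$, and put $h:=\lceil p/a\rceil$. For $j\geq0$ define
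\[
x_j:=ja\ \mbox{ if }(r-1)a\leq p,\qquad x_j:=\lceil jp/h\rceil\ \mbox{ otherwise.}
\]
Since $1\leq p/h\leq a$, in both cases we have
\[
x_0=0,\qquad 1\leq x_{j+1}-x_j\leq a,\qquad Px_j\geq j\,\tau_r(q+1)\geq js.
\]
Put $x:=(x_{r-1},\ldots,x_0)$ and $\mu:=Px-\rho$. These relations, together with $aP\leq q+1$, show that $\mu$ is a partition containing $(s-1)\rho$ and that $q\rho-\mu=(q+1)\rho-Px$ is a partition.

By (R2), it remains to prove that $\Sc_{x-\rho}$ is simple. An integer in $[0,x_{r-1}]$ which is congruent modulo $p$ to an entry of $x$ is itself an entry of $x$. In the first case this holds because $x_{r-1}\leq p$, and in the second because $x_{j+h}=x_j+p$. Let $\kappa$ be the highest weight of a composition factor of $\Sc_{x-\rho}$. By (R1), the entries of $\kappa+\rho$ are $r$ distinct integers of this kind, so $\kappa+\rho=x$. The highest weight has multiplicity one, hence $\Sc_{x-\rho}$ is simple.
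\end{proof}

\subsection{Non-vanishing}
We produce linear forms on $W_\lambda(V,K)$ from the Cayley--Bacharach relation on a linear section of $Y$. Relations of this kind play a similar role in the study of cores of ideals, see \cite{FPU}.

\begin{prop}\label{prop:nonvan}
Suppose that the $\GL_r$-module $\Sc_\lambda$ has a non-zero quotient whose weights have all their entries less than $\sigma$. Then $W_\lambda(V,K)\neq0$ for every $K$ of dimension $N+1$.
\end{prop}

\begin{proof}
We may take the quotient $L$ to be simple. Then $L^\vee\otimes\det^{\sigma-1}$ is simple and its highest weight is a partition. The associated bundle on $Y$ is a quotient of a Weyl functor applied to $Q$, so it is globally generated. With $F:=\Sc_\lambda Q$, we thus obtain a non-zero morphism
\[
\theta\colon F\longrightarrow\OO(\sigma-1).
\]
Choose $\eta_0\in H^0(Y,F(1))$ such that $g:=\theta(\eta_0)\in H^0(Y,\OO(\sigma))$ is non-zero.

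Let $K_0\subseteq\bw^rV$ be a general subspace of dimension $N$. By Bertini's theorem its base scheme $\Gamma\subseteq Y$ is finite and reduced, and $g$ vanishes at no point of $\Gamma$. Since $\OO(\sigma-1-N)=\omega_Y$, the Koszul resolution of $\OO_\Gamma$ gives
\[
\Coker\bigl\{H^0(Y,\OO(\sigma-1))\to H^0(\Gamma,\OO_\Gamma(\sigma-1))\bigr\}\cong H^N(Y,\omega_Y)\neq0.
\]
Lift the points of $\Gamma$ to the affine cone over $Y$. There are then scalars $w_y$, not all zero, such that $\sum_{y\in\Gamma}w_yu(y)=0$ for all $u\in H^0(Y,\OO(\sigma-1))$.

For $k\in\bw^rV$ vanishing nowhere on $\Gamma$, define a linear form on $H^0(Y,F(1))$ by
\[
\ell_k(\eta):=\sum_{y\in\Gamma}w_y\,\frac{\theta(\eta)(y)}{k(y)}.
\]
It kills both $K_0\cdot H^0(Y,F)$ and $k\cdot H^0(Y,F)$, so it descends to $W_\lambda(V,K_0+\langle k\rangle)$. The hyperplanes $\{k:k(y)=0\}$, for $y\in\Gamma$, are distinct. Therefore the rational function $k\mapsto\ell_k(\eta_0)$ has a pole along each of them for which $w_y\neq0$, and it is not identically zero.

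We conclude that $W_\lambda(V,K)\neq0$ on a dense subset of $\Gr_{N+1}(\bw^rV)$. Since this condition is closed, it holds everywhere.
\end{proof}

\begin{lem}\label{lem:trace}
Let $P$ be a power of $p>0$ and let $a\geq1$. There is a surjection of $\GL_r$-modules
\[
\Sc_{((a+1)P-2)\rho}\longrightarrow\Sc_{(a-1)\rho}^{(P)}\otimes{\det}^{(r-1)(P-1)}.
\]
\end{lem}

\begin{proof}
The flag variety $\GL_r/B$ is Frobenius split \cite[Theorem 2.2.5]{BK}. Dually, the trace $\Phi_*\omega\to\omega$ of the $P$-th power Frobenius map $\Phi$ is a split surjection of sheaves. The trace is equivariant when $\GL_r$ acts on the target through Frobenius. We have $\omega=\OO(-2\rho)\otimes\det^{r-1}$. Tensor the trace with $\OO((a+1)\rho)$, take global sections and twist by $\det^{1-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Suppose that $\tau_r(q+1)\geq s$ and that $K$ has vanishing resonance. Take $\mu$ as in Lemma \ref{lem:mu}. Then $W_\mu(V,K)=0$ by Proposition \ref{prop:reg}, and $W_q(V,K)=0$ by (\ref{eq:mono}).

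We turn to the non-vanishing statements. If $p=0$ and $q+1<s$, the weights of $\Sc_{q\rho}$ have entries at most $(r-1)q<\sigma$, and Proposition \ref{prop:nonvan} applies. Assume from now on that $p>0$, and write $\lt{q+1}=aP$ as before. By (\ref{eq:mono}) we may increase $q$ to $(a+1)P-2$, which does not change $\lt{q+1}$.

If $aP<s$, the weights of the quotient in Lemma \ref{lem:trace} have entries at most
\[
P(r-1)(a-1)+(r-1)(P-1)=(r-1)(aP-1)<\sigma.
\]
By Proposition \ref{prop:nonvan}, $W_q(V,K)\neq0$ for all $K$ of dimension $N+1$. This proves the last assertion of the theorem. It also settles the first one in this case, because a general such $K$ has vanishing resonance.

There remains the case $\tau_r(q+1)<s\leq aP$. Then $1<a<p$ and $(r-1)a>p$. With $h:=\lceil p/a\rceil$, we have $2\leq h\leq r-1$ and $pP<hs$. We must find one $K$ with vanishing resonance and $W_q(V,K)\neq0$, so by Lemma \ref{lem:lower} we may assume that $r=h+1$.

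Put $b:=ha-p$. Then $0<b<a$, hence $\nu:=(a-1)\rho-(b,0,\ldots,0,-b)$ is a partition, with $\nu_1=p-h$. By (R4) there is a non-zero map $\Sc_{(a-1)\rho}\to\Sc_\nu$. Combining it with Lemma \ref{lem:trace}, we get a non-zero quotient of $\Sc_{q\rho}$ whose weights have entries at most
\[
P(p-h)+h(P-1)=pP-h<h(s-1)=\sigma.
\]
Proposition \ref{prop:nonvan}, applied to a general $K$ of dimension $N+1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $r=2$ in Theorem \ref{thm:van} and note that $\tau_2(y)=\lt y$.
\end{proof}

\begin{cor}\label{cor:zero}
Let $p=0$. Then $W_\lambda(V,K)=0$ for every $K\subseteq\bw^rV$ with vanishing resonance if and only if $\lambda$ contains $(s-1)\rho$.
\end{cor}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:reg}. If it fails, then $\lambda_{r-j}<j(s-1)$ for some $j\geq1$. Lemma \ref{lem:lower} reduces us to the case $r=j+1$. Then $\lambda_1<\sigma$, and Proposition \ref{prop:nonvan} applies.
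\end{proof}

\section{Chow forms of Grassmannians and resonance cycles}

\subsection{The universal resonance locus}
Fix $m=N+d$ with $d\geq1$, and let $\HH:=(\bw^rV)^{\oplus m}$ be the affine space of $m$-tuples of sections of $\OO(1)$. The Koszul sheaves $\W_\lambda$ on $\HH$ are defined by the usual presentation. The linearly independent tuples form a $\GL_m$-torsor over $\GG$, so statements about cycles on $\GG$ can be checked on $\HH$.

Let $\B\subseteq\HH\times Y$ be the zero scheme of the $m$ universal sections. It is a vector bundle over $Y$, of codimension $m$ in $\HH\times Y$. Let $Z\subseteq\HH$ be its image, with the reduced structure. For $y\in Y$, a general tuple of $m>N$ sections vanishing at $y$ has no other common zero and spans the cotangent space at $y$. Hence $\B\to Z$ is birational, and $Z$ is irreducible of codimension $d$.

\begin{lem}\label{lem:ulrich}
Let $F:=\Sc_{(s-1)\rho}Q$. Then $h^0(Y,F(t))=h^0(Y,F)\binom{t+N}{N}$ for all $t\geq0$. Suppose that $W_{s-1}(V,K)=0$ for some $K$ of dimension $N+1$. Then $F(-l)$ has no cohomology for $1\leq l\leq N$, and it has cohomology only in degree $N$ for $l>N$.
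\end{lem}

\begin{proof}
By Weyl's dimension formula, $h^0(Y,F(t))$ is a constant multiple of
\[
\prod_{j=0}^{r-1}\prod_{i=1}^s(t+js+i)=\prod_{l=1}^N(t+l),
\]
which gives the first claim. If $W_{s-1}(V,K)=0$, then $K$ is base point free by Lemma \ref{lem:point}, so it defines a finite map $Y\to\PP^N$. By induction on $t$, the maps $\Sym^tK\otimes H^0(Y,F)\to H^0(Y,F(t))$ are onto. By the first claim they are bijective. Thus the push-forward of $F$ to $\PP^N$ is a trivial bundle, and the rest follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Assume that $\tau_r(q+1)\geq s$. By Theorem \ref{thm:van} and Lemma \ref{lem:point}, the support of $\W_q$ on $\HH$ is $Z$. Let $R$ be the local ring of $\HH$ at the generic point of $Z$. By birationality, the base change of $\B$ to $R$ is a single reduced point $y$, rational over the residue field of $R$. For each partition $\lambda$, let $T_\lambda$ be the kernel of the surjection
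\[
\W_\lambda\otimes R\longrightarrow\Sc_\lambda Q(1)|_y.
\]
By Lemma \ref{lem:point}, $T_\lambda$ is the image of $\widetilde K_y\otimes\Sc_\lambda V$, where $\widetilde K_y\subseteq\bw^rV\otimes R$ consists of the sections vanishing at $y$. It follows that $T_{\lambda+\nu}=T_\lambda\cdot\Sc_\nu V$ for every partition $\nu$.

Take $\mu$ as in Lemma \ref{lem:mu} and put $F=\Sc_\mu Q$. The complex (\ref{eq:koszul}) of the universal sections on $Y_R$ is a resolution of $F(1)|_y$. Proposition \ref{prop:reg} then shows that $R^m\otimes H^0(Y,F)$ maps onto the sections of $F(1)$ vanishing at $y$. This means that $T_\mu=0$, and hence $T_{q\rho}=0$. Therefore $\W_q\otimes R$ has length $\dim\Sc_{q\rho}=(q+1)^{\binom r2}$, which proves the first assertion.

Now let $m=N+1$ and $q=s-1$. The presentation of $\W_q$ is square by Lemma \ref{lem:ulrich}. If (\ref{eq:star}) holds, the divisor of its determinant is the cycle we have just computed. Conversely, suppose that the determinant is not identically zero. Lemma \ref{lem:ulrich} and the complex (\ref{eq:koszul}) then give $W_{s-1}(V,K)=0$ for all $K$ with vanishing resonance, of any dimension. By Theorem \ref{thm:van}, condition (\ref{eq:star}) holds.
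\end{proof}

\subsection{The resonance locus of a morphism of vector bundles}
Given $\phi\colon\bw^r\E\to\F$, let $\HH_X$ be the total space of $\mathcal Hom(\bw^r\E,\F)$. Locally on $X$ it is $X\times\HH$, with $\E^\vee$ in the role of $V$. The varieties $X\times Z$ glue to a subvariety $Z_X\subseteq\HH_X$. We view $\phi$ as a section of $\HH_X\to X$ and define $[\Res(\phi)]:=\phi^![Z_X]$, the refined pull-back of \cite[Chapter 6]{Fu}. For $r=2$ and $d=1$ this is the pull-back of the Chow divisor considered in \cite{AFRW}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\pi$ be the projection to $\HH_X$ from the bundle of rank $r$ quotients $Q$ of the pull-back of $\E^\vee$. The relative version of $\B$ is the zero scheme of a regular section of $\F\otimes\det Q$, and it maps birationally onto $Z_X$. Therefore
\[
[Z_X]=\pi_*c_m(\F\otimes\det Q)=\sum_ic_{m-i}(\F)\cdot\pi_*\bigl(c_1(Q)^i\bigr).
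\]
We have $c_1(Q)^i=\sum_{|\lambda|=i}f^\lambda\mathsf s_\lambda(Q)$, where $\lambda$ has at most $r$ parts. By \cite{JLP}, the class $\pi_*\mathsf s_\lambda(Q)$ equals $\mathsf s_{\lambda-(s^r)}(\E^\vee)$ if $\lambda_r\geq s$, and it vanishes otherwise. Pulling back by $\phi$ gives the stated formula.

Assume now (\ref{eq:star}) and put $F=\Sc_{(s-1)\rho}Q$. We apply the Kempf--Weyman construction \cite[Theorem 5.1.2]{We} to the subbundle $\B\subseteq\HH\times Y$. It represents the derived push-forward of $F(1)|_\B$ to $\HH$ by a complex with terms
\[
G_i=\bigoplus_j\bw^{i+j}\kk^m\otimes H^j\bigl(Y,F(1-i-j)\bigr)\otimes\OO_\HH.
\]
By (\ref{eq:kempf}) and Lemma \ref{lem:ulrich}, $G_i=0$ unless $0\leq i\leq d$, and $G_1\to G_0$ is the presentation of $\W_{s-1}$. A derived push-forward of a sheaf has no homology in positive homological degrees, so $G_\bullet$ is a free resolution of $\W_{s-1}$. Its length is at most the codimension $d$ of the support. Thus $\W_{s-1}$ is Cohen--Macaulay. If $X$ is Cohen--Macaulay, then so is the corresponding sheaf $\W_X$ on $\HH_X$. By the proof of Theorem \ref{thm:cycle}, the cycle of $\W_X$ is $s^{\binom r2}[Z_X]$.

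Suppose that $\Res(\phi)$ has codimension $d$. The local equations $\mathbf x$ of the section $\phi$ then form a regular sequence on $\W_X$, so $\W(\phi)=\phi^*\W_X$ is Cohen--Macaulay. At a generic point of $\Res(\phi)$, its length is the Samuel multiplicity
\[
e(\mathbf x;\W_X)=s^{\binom r2}\,e(\mathbf x;\OO_{Z_X}).
\]
Finally, $e(\mathbf x;\OO_{Z_X})$ is the coefficient of that component in $\phi^![Z_X]$, see \cite[\S7.1]{Fu}.
\end{proof}

\section{The Koszul determinant over the integers}

In this section $r=2$ and $q=n-3$. The divisor $\DR$ on $\GG=\Gr_{2n-3}(\bw^2\ZZ^n)$ is the reduced image of the incidence scheme. It is a prime divisor dominating $\operatorname{Spec}\ZZ$. For $u\geq0$, Weyl's formula gives the polynomial
\[
H_u(t):=\chi\bigl(Y,\Sym^uQ(t)\bigr)=\frac{u+1}{n-1}\binom{u+t+n-1}{n-2}\binom{t+n-2}{n-2}.
\]
It satisfies $H_u(t)=H_u(-t-u-n)$ and vanishes at the integers $2-n\leq t\leq-1$.

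\begin{lem}\label{lem:sum}
Let $i+j=n-2$ with $i>j\geq1$, and put $u:=q-2j=i-j-1$. Then
\[
\sum_{l=0}^{j-1}(-1)^l\binom{2n-3}{l}H_u(j-1-l)=\frac{i-j}{n-1}\binom{2i}{i-1}\binom{2j}{j-1}.
\]
\end{lem}

\begin{proof}
We have
\[
\sum_{t\geq0}H_u(t)z^t=\binom{2i}{n-1}\,{}_2F_1(u+n,\,n-1;\,u+2;\,z).
\]
By Euler's transformation, the product of this series with $(1-z)^{2n-3}$ is $\binom{2i}{n-1}\,{}_2F_1(2-n,-2j;u+2;z)$. The sum in the statement is the coefficient of $z^{j-1}$ in this product, namely
\[
\frac{(2i)!}{(n-1)!\,u!}\cdot\frac{(n-2)!}{(i+1)!}\cdot\frac{(u+1)!}{(i-1)!}\cdot\binom{2j}{j-1}.
\]
This simplifies to the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
By (\ref{eq:old-div}), the divisor $\DK-(n-2)\DR$ is a combination of fibres of $\GG\to\operatorname{Spec}\ZZ$. Fix a prime $p$, and let $\Lambda$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with valuation $v$. Choose a point $K\in\GG(\Lambda)$ whose reduction has vanishing resonance. It does not meet $\DR$. The coefficient $e_p$ of the fibre over $p$ is thus the valuation of the Koszul determinant at $K$, that is, the length of $W_q(\Lambda^n,K)$.

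We work on $Y_\Lambda$ and put $F:=\Sym^qQ$. The natural map from the divided power gives an exact sequence
\[
0\longrightarrow D^qQ\longrightarrow F\longrightarrow\mathcal T\longrightarrow0,
\]
where $\mathcal T$ is killed by a power of $p$. Consider the terms $\bw^kK\otimes F(1-k)$ of the exact complex (\ref{eq:koszul}). By (\ref{eq:kempf}) they fall into three groups.

\begin{itemize}
\item For $k=0,1$ there is no higher cohomology. The map on sections is injective, and its cokernel has length $e_p$.
\item For $2\leq k\leq n-1$, the bundle $F(1-k)$ has no cohomology.
\item For $n\leq k\leq2n-3$, the bundle $D^qQ(1-k)$ is Serre dual to $F(k-2n+2)$, which has no cohomology. Hence $F(1-k)$ and $\mathcal T(1-k)$ have the same cohomology.
\end{itemize}

Write $\chi_\Lambda$ for the alternating sum of the lengths of the cohomology groups. Since (\ref{eq:koszul}) is exact, substituting $k=2n-3-l$ gives
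\begin{equation}\label{eq:ep}
e_p=\sum_{l=0}^{n-3}(-1)^l\binom{2n-3}{l}\,\chi_\Lambda\bigl(\mathcal T(l+4-2n)\bigr).
\end{equation}

The sheaf $\mathcal T$ is associated with a $\GL_2$-module $T$ whose weight space of weight $(q-j,j)$ is $\Lambda/\binom qj\Lambda$. Counted by lengths, the character of $T$ is therefore
\[
\sum_{1\leq j\leq q/2}z_j\cdot\operatorname{ch}\bigl(\Sym^{q-2j}\otimes{\det}^j\bigr),\qquad
z_j:=v\Bigl(\tbinom qj\Bigr)-v\Bigl(\tbinom q{j-1}\Bigr)=v\Bigl(\frac{n-2-j}{j}\Bigr).
\]
Filter $T$ by the powers of $p$. The graded pieces give homogeneous bundles on the special fibre, whose Euler characteristics depend only on their characters. Using the symmetry of $H_u$, we obtain
\[
\chi_\Lambda\bigl(\mathcal T(l+4-2n)\bigr)=\sum_jz_jH_{q-2j}(j+l+4-2n)=\sum_jz_jH_{q-2j}(j-1-l).
\]
We insert this into (\ref{eq:ep}). The terms with $j\leq l\leq n-3$ vanish, and Lemma \ref{lem:sum} yields
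\[
e_p=\sum_{\substack{i+j=n-2\\ i>j\geq1}}v\Bigl(\frac ij\Bigr)\cdot\frac{i-j}{n-1}\binom{2i}{i-1}\binom{2j}{j-1}=v(c_n).
\]
As this holds for every prime $p$, the theorem follows.
\end{proof}

\begin{thebibliography}{AFPRW2}

\bibitem[AFPRW1]{AFPRW1} M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu and J. Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019), 657--720.

\bibitem[AFPRW2]{AFPRW2} M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu and J. Weyman, \emph{Topological invariants of groups and Koszul modules}, Duke Math. J. \textbf{171} (2022), 2013--2046.

\bibitem[AFRS]{AFRS} M. Aprodu, G. Farkas, C. Raicu and A. Suciu, \emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem[AFRW]{AFRW} M. Aprodu, G. Farkas, C. Raicu and J. Weyman, \emph{Koszul modules with vanishing resonance in algebraic geometry}, Selecta Math. \textbf{30} (2024), arXiv:2201.00839.

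\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CP]{CP} R. Carter and M. Payne, \emph{On homomorphisms between Weyl modules and Specht modules}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 419--425.

\bibitem[CMR]{CMR} L. Costa and R. M. Mir\'o-Roig, \emph{$GL(V)$-invariant Ulrich bundles on Grassmannians}, Math. Ann. \textbf{361} (2015), 443--457.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[Fa]{Fa} G. Farkas, \emph{Syzygies and Koszul modules in geometry}, arXiv:2602.22493.

\bibitem[FPU]{FPU} L. Fouli, C. Polini and B. Ulrich, \emph{Annihilators of graded components of the canonical module, and the core of standard graded algebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6183--6203.

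\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[JLP]{JLP} T. J\'ozefiak, A. Lascoux and P. Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Math. USSR Izv. \textbf{18} (1982), 575--586.

\bibitem[PS]{PS} \c S. Papadima and A. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem[RV]{RV} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
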